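\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\rmat}[1]{\tilde{\mathbf{#1}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rankd}{\mathrm{d}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Good Random Matrices via a Sum of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{94B05, 15B52, 15B33}
\keywords{Random matrix, finite field, maximum-rank-distance code, sum of squares}

\begin{document}

\begin{abstract}
Yang and Honold proved that the $k$-good random $m$-by-$n$ matrices of
smallest support over a finite field are exactly those distributed
uniformly on a maximum-rank-distance (MRD) code of distance
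$\min\{m,n\}-k+1$. A short, self-contained proof is given for all
parameters. The one difficult step, that $k$-goodness survives
transposition, is reduced to the equality of row rank and column rank by
expanding a single sum of squares. No characters, Gaussian binomial
coefficients or inversion formulas are used.
\end{abstract}

\maketitle

\section{Introduction}

A matrix drawn uniformly from $\F_q^{m\times n}$ sends linearly
independent row vectors to independent, uniformly distributed vectors.
Many random coding arguments use this for only $k$ vectors at a time,
which led Yang and Honold \cite{YH} to the following notion.

\begin{definition}
Let $1\le k\le\min\{m,n\}$. A random $m\times n$ matrix $\rmat{A}$ over
$\F_q$ is \emph{$k$-good} if $\mat{M}\rmat{A}$ is uniform on
$\F_q^{k\times n}$ whenever $\mat{M}\in\F_q^{k\times m}$ has rank $k$.
\end{definition}

How few values can such a matrix take? The main theorem of \cite{YH}
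(Th.~3.6 there) says that the minimum is $q^{k\max\{m,n\}}$, attained
precisely by the uniform distributions on MRD codes of that size. For
$m\le n$ this is elementary. It amounts to the correspondence between MRD
codes and designs of index one, which goes back to Delsarte \cite{De78};
see \cite{KK} for a recent general treatment. The difficulty lies in the
case $m>n$, where the definition directly yields only the bound $q^{kn}$.
This case is settled by showing that the transpose of a $k$-good matrix is
$k$-good.

We know of two earlier routes to this symmetry. The proof in
\cite[Lemmas~3.3--3.5]{YH} counts subspaces with a prescribed
intersection, then counts matrices whose product with a given matrix has a
prescribed rank, and finally solves a triangular system by means of
$q$-binomial identities. A shorter route, which should be regarded as
implicit in Delsarte's theory of designs of bilinear forms \cite{De78},
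uses Fourier analysis. One fixes a nontrivial additive character $\chi$ of
$\F_q$ and describes the characters of a matrix space by the trace form.
Orthogonality, Fourier inversion and rank factorization then show that
$\rmat{A}$ is $k$-good exactly when $E[\chi(\tr(\mat{B}^T\rmat{A}))]=0$
for all $\mat{B}$ with $1\le\rank\mat{B}\le k$, a symmetric condition.

The proof given here needs neither the enumeration nor the Fourier
analysis. We add up the squared errors in the distribution of
$\mat{M}\rmat{A}$ over \emph{all} $k\times m$ matrices $\mat{M}$,
including those of rank less than $k$. Multiplying out gives an expression
that does not distinguish rows from columns. The only thing counted is the
number of solutions of a homogeneous linear system.

Rewriting a mean squared error as a sum over pairs of points is a
classical device. It underlies Stolarsky's invariance principle
\cite{St}, whose version for finite metric spaces is studied in \cite{Ba},
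and it is close to Delsarte's use of incidence matrices in \cite{De76}.
Our contribution is the choice of a sum that makes the symmetry visible,
which we have not seen used for this purpose. Both theorems below are due
to Yang and Honold.

Section~\ref{sec:transpose} proves the symmetry, Section~\ref{sec:mrd}
deduces the main theorem, and Section~\ref{sec:conclusion} records a
by-product. None of the proofs relies on a cited result.

Our notation follows \cite{YH}. Matrices are set in boldface and have
entries in $\F_q$, and a tilde marks a random matrix. The \emph{support}
of $\rmat{A}$ consists of the values it takes with positive probability.
Throughout, $1\le k\le\min\{m,n\}$.

\section{$k$-Good Random Matrices and Their Transposes}
\label{sec:transpose}

\begin{theorem}[{\cite[Th.~3.2]{YH}}]\label{th:transpose}
$\rmat{A}$ is $k$-good if and only if $\rmat{A}^T$ is.
\end{theorem}

The proof rests on one identity, in which $\mat{X}$ and $\mat{Y}$ run over
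$\F_q^{m\times n}$.

\begin{lemma}\label{le:squares}
Every function $f\colon\F_q^{m\times n}\to\mathbb{R}$ satisfies
\begin{equation}\label{eq:squares}
q^{-km}\sum_{\substack{\mat{M}\in\F_q^{k\times m}\\
                       \mat{K}\in\F_q^{k\times n}}}
\Biggl(\,\sum_{\mat{X}:\,\mat{MX}=\mat{K}}f(\mat{X})\Biggr)^{2}
=\sum_{\mat{X},\mat{Y}}f(\mat{X})f(\mat{Y})\,
q^{-k\rank(\mat{X}-\mat{Y})}.
\end{equation}
\end{lemma}

\begin{proof}
When the squares are expanded, $f(\mat{X})f(\mat{Y})$ occurs once for each
$\mat{M}$ with $\mat{M}(\mat{X}-\mat{Y})=\mat{0}$. The $k$ rows of such an
$\mat{M}$ are arbitrary vectors in the left kernel of $\mat{X}-\mat{Y}$,
so there are $q^{k(m-\rank(\mat{X}-\mat{Y}))}$ choices for $\mat{M}$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{th:transpose}]
Let $\rmat{G}$ be uniform on $\F_q^{m\times n}$. If
$\mat{M}\in\F_q^{k\times m}$ has rank $k$, then $\mat{X}\mapsto\mat{MX}$
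is a linear map onto $\F_q^{k\times n}$, so $\mat{M}\rmat{G}$ is uniform.
Thus $\rmat{A}$ is $k$-good if and only if $\mat{M}\rmat{A}$ and
$\mat{M}\rmat{G}$ have the same distribution for all $\mat{M}$ of rank
$k$. The rank condition can be dropped, since every $k\times m$ matrix has
the form $\mat{CM}$ with $\mat{C}\in\F_q^{k\times k}$ and
$\rank\mat{M}=k$: its rows lie in some $k$-dimensional subspace.

Now put $f(\mat{X})=P\{\rmat{A}=\mat{X}\}-q^{-mn}$. The inner sum on the
left of \eqref{eq:squares} is
$P\{\mat{M}\rmat{A}=\mat{K}\}-P\{\mat{M}\rmat{G}=\mat{K}\}$. Hence
\[
\rmat{A}\text{ is $k$-good}\iff
\sum_{\mat{X},\mat{Y}}f(\mat{X})f(\mat{Y})\,
q^{-k\rank(\mat{X}-\mat{Y})}=0.
\]
Since transposition preserves rank, this sum has the same value for
$\rmat{A}^T$ as for $\rmat{A}$.
\end{proof}

\begin{remark}
The matrices $\mat{M}$ of deficient rank are what make
\eqref{eq:squares} symmetric. Without them, a pair at rank distance $r$
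would be counted $\prod_{i=0}^{k-1}(q^{m-r}-q^i)$ times. This count leads
to the familiar binomial moments of a rank distribution (see \cite{GY}),
and its dependence on $m$ cannot in general be scaled away. With them, the
count is $q^{km}q^{-kr}$, and $m$ enters only through a constant factor.
\end{remark}

\section{$k$-Good Random Matrices and MRD Codes}\label{sec:mrd}

What remains is the elementary part of the theorem. We argue as in
\cite{YH} and include the details for completeness. For a set
$\cA\subseteq\F_q^{m\times n}$ with at least two elements, let
$\rankd(\cA)$ be the least rank of a difference of two distinct members.

\begin{definition}
We call $\cA$ an \emph{$(m,n,k)$ MRD code} if $|\cA|=q^{k\max\{m,n\}}$ and
$\rankd(\cA)=\min\{m,n\}-k+1$. Linearity is not assumed.
\end{definition}

\begin{lemma}[{cf.\ \cite{De78}, \cite[Lemma~2.4]{YH}}]\label{le:mrd}
Let $m\le n$, and let $\cA\subseteq\F_q^{m\times n}$ have $q^{kn}$
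elements. The following are equivalent:
\begin{enumerate}
\item[(i)] $\cA$ is an $(m,n,k)$ MRD code;
\item[(ii)] $\rankd(\cA)>m-k$;
\item[(iii)] $\mat{X}\mapsto\mat{MX}$ is a bijection
$\cA\to\F_q^{k\times n}$ for every $\mat{M}\in\F_q^{k\times m}$ of
rank $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $|\cA|>q^{(k-1)n}$, two members of $\cA$ agree in their first $k-1$
rows. So $\rankd(\cA)\le m-k+1$, and (i) is equivalent to (ii). Next,
$\mat{MX}=\mat{MY}$ holds for some $\mat{M}$ of rank $k$ exactly when the
left kernel of $\mat{X}-\mat{Y}$ has dimension at least $k$, that is, when
$\rank(\mat{X}-\mat{Y})\le m-k$. So (ii) says that all the maps in (iii)
are injective, which means bijective because $|\cA|=q^{kn}$.
\end{proof}

\begin{theorem}[{\cite[Th.~3.6]{YH}}]\label{th:main}
The least possible size of the support of a $k$-good random $m\times n$
matrix over $\F_q$ is $q^{k\max\{m,n\}}$. A random matrix whose support
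has this size is $k$-good exactly when it is uniform on an $(m,n,k)$ MRD
code.
\end{theorem}

\begin{proof}
Transposition preserves support sizes and rank distances, and by
Th.~\ref{th:transpose} it preserves $k$-goodness. We may therefore assume
$m\le n$.

Let $\rmat{A}$ be $k$-good with support $\cA$. For each
$\mat{M}\in\F_q^{k\times m}$ of rank $k$, the map $\mat{X}\mapsto\mat{MX}$
sends $\cA$ onto $\F_q^{k\times n}$, so $|\cA|\ge q^{kn}$. If equality
holds, these maps are bijections. Then $\cA$ is an MRD code by
Lemma~\ref{le:mrd}, and
\[
P\{\rmat{A}=\mat{X}\}=P\{\mat{M}\rmat{A}=\mat{MX}\}=q^{-kn}
\qquad\text{for all }\mat{X}\in\cA.
\]
Conversely, if $\rmat{A}$ is uniform on an $(m,n,k)$ MRD code, the
bijections of Lemma~\ref{le:mrd}(iii) make each $\mat{M}\rmat{A}$ uniform,
so $\rmat{A}$ is $k$-good.

To see that the bound is attained, we recall the construction of Delsarte,
Gabidulin and Roth \cite{De78,Ga,Ro}. Fix an $m$-dimensional
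$\F_q$-subspace $V$ of $\F_{q^n}$. Each of the $q^{kn}$ polynomials
$\sum_{i=0}^{k-1}a_ix^{q^i}$ with $a_i\in\F_{q^n}$ defines an
$\F_q$-linear map $V\to\F_{q^n}$ and hence, in fixed bases, an $m\times n$
matrix. The difference of two distinct such polynomials has at most
$q^{k-1}$ roots, so its matrix has rank at least $m-k+1$. The $q^{kn}$
matrices are therefore distinct, and they form an MRD code by
Lemma~\ref{le:mrd}(ii).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Identity \eqref{eq:squares} replaces all the enumeration in the original
proof of Th.~\ref{th:main}. It also shows that $k$-goodness is decided by
a single moment. Let $\rmat{A}'$ be an independent copy of $\rmat{A}$, and
take $\rmat{G}$ and $f$ as in the proof of Th.~\ref{th:transpose}. Because
$\mat{X}-\rmat{G}$ is uniform for each fixed $\mat{X}$, the right side of
\eqref{eq:squares} equals
$E[q^{-k\rank(\rmat{A}-\rmat{A}')}]-E[q^{-k\rank\rmat{G}}]$. Every random
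$m\times n$ matrix therefore satisfies
\[
E\bigl[q^{-k\rank(\rmat{A}-\rmat{A}')}\bigr]\ge
E\bigl[q^{-k\rank\rmat{G}}\bigr],
\]
with equality if and only if it is $k$-good. This is a rank-metric
analogue of Welch's bound \cite{We}. For the uniform distribution on an
$\F_{q^m}$-linear code of dual distance greater than $k$, the equality
also follows from the power moment identities of Gadouleau and Yan
\cite{GY}, which they derive from the MacWilliams identity.

\end{document}
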